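\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H_+}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\check M}
\newcommand{\tb}{\tau_{\mathrm{BCOV}}}
\newcommand{\eb}{\eta_{\mathrm{BCOV}}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{BCOV cusp forms and families of K3 surfaces for all groups $\Gamma_0(n)_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Hosono and Kanazawa which expresses the BCOV formula of rank 19 K3 surfaces by eta products, and extend it to every level $n$ and to base curves of any genus. We also determine all $n$ for which the modular curve of $\Gamma_0(n)_+$ carries a projective family of these surfaces. Such a family exists if $n$ has at most nine prime factors, where nine is sharp, and never if $n$ has twenty or more. As an application, exactly 58 of the 65 K3 differential operators tabulated by Hosono and Kanazawa are Picard-Fuchs operators of K3 surfaces.
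\end{abstract}
\maketitle

\section{\textbf{Introduction}}

The genus one potential of Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} is built from a period integral, the Jacobian of the mirror map, and a holomorphic factor fixed by boundary conditions. Hosono and Kanazawa \cite{HK} carried this recipe over to lattice polarized K3 surfaces. The mirrors of K3 surfaces of degree $2n$ have N\'eron-Severi lattice
\[
\M=U\oplus E_8(-1)^{\oplus2}\oplus\langle-2n\rangle ,
\]
and their isomorphism classes are parametrized by $\HH/\Gamma_0(n)_+$, where $\Gamma_0(n)_+$ is generated by $\Gamma_0(n)$ and all Atkin-Lehner involutions. For a family over $\PP^1$ their formula reads
\begin{equation}\label{eq:HK}
\tb(t)=\frac1{w_0(x)^2}\,\frac{dx}{dt}\,x^{-1+a}\prod_i dis_i(x)^{r_i}.
\end{equation}

By computing with the families of Lian and Yau \cite{LY}, they found that $\tb^{-1}$ is a cusp form given by an eta product $\eb$, up to a power of $x$. They conjectured the same for 60 of the 65 groups $\Gamma_0(n)_+$ of genus zero \cite[Conj.~4.8]{HK}. From the conjectural formula they derived a \textit{K3 differential operator} for each of the 65 groups, and in their Addendum they left open whether all of these operators come from K3 surfaces. We settle both problems, without restricting the level wherever the question makes sense.

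\medskip
First, for every $n$ and every family over a curve, we find all BCOV formulas satisfying the boundary conditions (\textbf{Theorem \ref{thm:bcov}}). The cuspidal ones form an open simplex, which always contains
\begin{equation}\label{eq:eta}
\tb^{-1}=\eta^+_n(t):=\Big(\prod_{e\|n}\eta(et)\Big)^{4/2^{\omega(n)}}.
\end{equation}
Here $\omega(n)$ is the number of distinct primes dividing $n$, and $e\|n$ means $e\mid n$, $(e,n/e)=1$. The conjecture follows (\textbf{Corollary \ref{cor:conj}}), and \eqref{eq:eta} supplies a BCOV cusp form at the five levels which it excludes. We count every singular point in $\C^*$ as a component of the discriminant in \eqref{eq:HK}. For $n=32$ the conjecture would be false if the cusps were left out (Remark \ref{rem:32}).

Second, we ask when there is a projective family with the full monodromy group $\Gamma_0(n)_+$. This is the harder problem, because the Atkin-Lehner involutions must act on $\M$ through a finite group. \textbf{Theorem \ref{thm:exist}} gives a necessary and sufficient condition for every $n$, in terms of Legendre symbols and residues modulo 8. In particular (\textbf{Corollary \ref{cor:nine}}) such a family always exists for $\omega(n)\le9$ and never for $\omega(n)\ge20$, while both possibilities occur for each value in between.

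Third, each genus zero group has a family over $\PP^1$ whose fibers, away from the cusps and one further point, have at worst rational double points (\textbf{Proposition \ref{prop:zero}}). Using this we decide which K3 differential operators are Picard-Fuchs operators (\textbf{Theorem \ref{thm:PF}}). Among the tabulated ones, the exceptions are exactly $n=13,21,26,31,32,49,50$.

\medskip
The moduli theory that we use is due to Dolgachev \cite{Dol} and Hosono-Lian-Oguiso-Yau \cite{HLOY}. Doran \cite{Do} characterized modularity of the mirror map of a given family. The finite monodromy on algebraic cycles, which is our starting point for the existence problem, was studied in \cite{DHNT}. For squarefree $n$, \eqref{eq:eta} is a power of the Kronecker limit function of \cite{JST}. Our families come from the Torelli theorem, so we do not obtain equations for them. Period domains of higher dimension are not considered.

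In Sect.~2 we reduce the existence of families to a lattice problem. Sect.~3 treats the BCOV formula, Sect.~4 solves the lattice problem, and Sect.~5 deals with the differential operators. Some 2-adic arguments, needed only to complete the criterion when $4\mid n$, are in Appendix A.

\section{\textbf{Families of K3 surfaces over modular curves}}

\subsection{The period domain}
Embed $\M$ primitively in the K3 lattice $L$, so that $\M^\perp=U\oplus\langle2n\rangle$. Put $\Gamma=\Gamma_0(n)_+\subset PSL(2,\mathbb R)$, and let $C_n$ be the compactification of $\HH/\Gamma$. The map $\phi(t)=(1,-nt^2,t)$ identifies $\HH$ with the period domain. Its stabilizer is $O(\M^\perp)_+=\{\pm1\}\times\psi(\Gamma)$, where
\begin{equation}\label{eq:psi}
\psi(\alpha)\phi(t)=(ct+d)^2\phi(\alpha t),\qquad \alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\end{equation}
(see \cite{Dol,HLOY} and \cite[App.~A]{HK}). If $\alpha$ has order two, then $-\psi(\alpha)$ is the reflection in a vector of negative square.

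We identify the discriminant groups of $\M$ and $\M^\perp$ with one cyclic group $A$ of order $2n$. An isometry acts on the $p$-part $A_p$ by a sign $\chi_p$, and $(\chi_p)_{p\mid n}$ identifies $O(A)$ with $\{\pm1\}^{\omega(n)}$. For odd $n$ we put $\chi_2=1$. The Atkin-Lehner involutions show that $O(\M^\perp)_+\to O(A)$ is onto.

\begin{lem}\label{lem:ell}
The curve $C_n$ has at most one elliptic point of order $>2$. It has one if and only if $x^2+x+1$ has a root modulo $n$, or $n$ is even and $x^2+1$ has a root modulo $n$.
\end{lem}
\begin{proof}
Stabilizers are cyclic and $\Gamma/\Gamma_0(n)$ has exponent at most two. So such a point lies under an elliptic point of $X_0(n)$. The points of order 3, resp.\ 2, on $X_0(n)$ correspond to the ideals of $\Z[e^{2\pi i/3}]$, resp.\ $\Z[i]$, with quotient $\Z/n$. The Atkin-Lehner involution at $p$ conjugates the $p$-part of the ideal. Hence each kind forms at most one orbit, and a point of order 2 has a larger stabilizer in $\Gamma$ exactly when $n$ is even. Points of order 3 require $n$ to be odd.
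\end{proof}

\subsection{Monodromy}
\begin{defn}
A \textit{family of level $n$} is a smooth projective non-isotrivial family of K3 surfaces over a Zariski open subset $B$ of a smooth connected projective curve $C$, whose very general fiber has N\'eron-Severi lattice $\M$. Its period map extends to a finite map $\mathcal P:C\to C_n$. The family is \textit{modular} if $\mathcal P$ is an isomorphism.
\end{defn}

\begin{prop}\label{prop:mon}
$(1)$ The following are equivalent: {\rm(a)} there is a modular family of level $n$; {\rm(b)} there is a family of level $n$ whose monodromy maps onto $\Gamma$; {\rm(c)} a finite subgroup of $O(\M)$ maps onto $O(A)$.

$(2)$ Let $G\subset O(\M)$ be a finite group fixing a vector of positive square. Let $B\subset C_n$ be Zariski open, without cusps and elliptic points. Let $\rho:\pi_1(B)\to O(\M^\perp)_+$ lift the natural map to $\Gamma$, with image in $O(A)$ contained in that of $G$. Then, after shrinking $B$, there is a modular family with monodromy $\rho$ on $\M^\perp$.

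$(3)$ Suppose in $(2)$ that $G$ is an elementary abelian $2$-group and $\M^G$ has rank $\ge13$. Then the family can be chosen to extend, with at worst rational double points in the fibers, over all points where the local monodromy of $\rho$ is trivial or a reflection in a vector of negative square.
\end{prop}
\begin{proof}
(2) Let $\mathcal W$ be the finite Weyl group of the roots of $\M$ orthogonal to $\M^G$. Then $\mathcal WG=\mathcal W\rtimes G'$, where $G'$ is the stabilizer of a chamber. The group $G'$ is a quotient of $G$, fixes $\M^G$, and has the same image in $O(A)$. Move a general positive vector of $\M^G\otimes\Q$ slightly in the direction of the Weyl vector. This gives a primitive $G'$-invariant $h\in\M$ with $h^2>0$ which is orthogonal to no root of $\M$.

Since $\pi_1(B)$ is free, there is $\rho':\pi_1(B)\to G'$ acting on $A$ as $\rho$ does. The pair $(\rho',\rho)$ extends to an action on $L$ fixing $h$. The uniformization $\widetilde B\to\HH$ is an equivariant map to the period domain $D_h$ of $h^\perp\subset L$. Outside the root hyperplanes, $D_h$ carries an equivariant universal family of marked polarized K3 surfaces \cite[Ch.~6]{Hu}. We pull it back and descend it. After adding a level structure, the period map is algebraic by Borel's theorem \cite{Bo}. So the family is algebraic, and by the choice of $h$ only finitely many points of $B$ are lost. Its very general N\'eron-Severi lattice is $\M$.

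(3) The local monodromy $g\in O(L)$ satisfies $g^2=1$. Its anti-invariant lattice $K$ is negative definite of rank $r\le7$, and is orthogonal to $h$ and to the limit period $z$. As $2K^\vee\subset K$, we have $|\det K|\le2^r$. Hermite's constant is less than 2 for $r\le7$, so $K$ contains a root $d$ unless $K=0$. Composing $g$ with the reflection in $d$ lowers $r$. By induction $g$ lies in the Weyl group $\mathcal W_z$ of the roots orthogonal to $h$ and $z$. Hence the period map of a small disc descends to $D_h/\mathcal W_z$. Near $z$, this quotient is a chart of the moduli stack of polarized K3 surfaces with rational double points \cite[Thm.~5.4]{AE}. This gives the extension.

(1) Clearly (a) implies (b). Under (b), the monodromy on $\M$ fixes an ample class, so it is finite (cf.\ \cite[Prop.~2.2]{DHNT}). It acts on $A$ as the monodromy on $\M^\perp$ does, so together with $-1$ it maps onto $O(A)$. Under (c), adjoin $-1$ to the group and let $G$ be the subgroup preserving the positive cone. Then $\pm G$ maps onto $O(A)$. On each free generator of $\pi_1(B)$ we can therefore choose the sign of the lift so that (2) applies.
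\end{proof}

\section{\textbf{BCOV cusp forms and eta products}}

\subsection{The BCOV formula}
Take a family of level $n$ and a nonzero rational section $\Omega$ of its Hodge bundle, with period vector $w_0\phi(t)$. The Griffiths-Yukawa coupling
\[
\mathcal Y=(\nabla\Omega,\nabla\Omega)=2n\,w_0^2\,dt^2
\]
is a rational quadratic differential on $C$. Fix a finite set $S$ containing $C\setminus B$ and the zeros and poles of $\Omega$ and $\mathcal Y$. The points over cusps of $C_n$ form the subset $S_\infty$ of large complex structure limits (LCSLs). The other points of $S$ have finite local monodromy.

A \textit{unitary differential} is a multivalued holomorphic 1-form $\xi$ without zeros on $C\setminus S$, such that $|\xi|$ is single valued and $\xi=z^{r_s}\cdot(\text{unit})\,dz$ in a coordinate $z$ at each $s\in S$, with $r_s\in\mathbb R$. The exponents satisfy $\sum r_s=2g(C)-2$, and they determine $\xi$ up to a constant by the maximum principle. All such exponents occur: multiply a rational 1-form by $\exp\int\lambda$, where $\lambda$ is a differential of the third kind with suitable real residues and purely imaginary periods.

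\begin{defn}
The \textit{BCOV formula} attached to $\xi$ is $\tb=w_0^{-2}\,\xi/dt$. It is \textit{regular} if $\log|\tb|$ is bounded near each point of $S\setminus S_\infty$. Its \textit{order} $\kappa_s$ at $s\in S_\infty$ is defined by $\tb^{-1}dt=z^{\kappa_s}\cdot(\text{unit})\,dz/z$. A regular formula is \textit{cuspidal} if all $\kappa_s>0$.
\end{defn}

On $\PP^1$ we have $\xi=x^{-1+a}\prod_s(x-s)^{r_s}dx$, which gives \eqref{eq:HK}. Regularity is then the conifold and orbifold regularity of \cite[Sect.~3.3]{HK}. For a modular family, $\kappa_s$ is the usual order of the weight two form $\tb^{-1}$ at a cusp.

\subsection{Eta products}
Let $n_p$ be the $p$-part of $n$. Call $F=\prod_{d\mid n}\eta(dt)^{a_d}$, with $a_d\in\Q$ and $\sum a_d=4$, \textit{symmetric} if for each $p$ the exponent $a_d$ is unchanged on replacing the $p$-part $p^j$ of $d$ by $n_p/p^j$. One example is $\eta_n^+$, which vanishes at all cusps because its exponents are positive. Another is the product $\eb$ of \cite[Def.~4.4]{HK}. It has $a_d=-w$ for $d\|n$ and $a_d=w$ otherwise, with $w$ fixed by the weight. The exceptions are $n=8,27$, where these two values are $3,-1$, and $n=24,54,56$, where they are $2,-1$. For squarefree $n$, $\eb=\eta_n^+$.

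\begin{lem}\label{lem:eta}
If $F$ is symmetric, then $F(t)dt$ is a unitary differential on $C_n$ with rational exponents. Its exponent at an elliptic point of order $\nu$ is $\frac1\nu-1$. The orders of $F$ at the cusps add up to
\[
\mu_n=\frac{n}{6\cdot2^{\omega(n)}}\prod_{p\mid n}\Big(1+\frac1p\Big).
\]
\end{lem}
\begin{proof}
The function $f(t)=(\operatorname{Im}t)^{1/4}|\eta(t)|$ is $SL(2,\Z)$-invariant. The functions $f(dt)$, $d\mid n$, are $\Gamma_0(n)$-invariant, and the Atkin-Lehner involution at $p$ permutes them by the above substitution. So $|F|\operatorname{Im}t$ is $\Gamma$-invariant, and $F$ has weight two with a unitary character. The character has finite order, since a power of $F$ is a monomial in the $\eta(dt)^{\pm24}$. As $F$ has no zeros in $\HH$, the rest follows from the valence formula.
\end{proof}

\begin{thm}\label{thm:bcov}
For every $n\ge1$ and every family of level $n$ the following hold.
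\begin{enumerate}
\item Regular BCOV formulas, up to constants, correspond bijectively to the real vectors $(\kappa_s)_{s\in S_\infty}$ with $\sum\kappa_s=\mu_n\deg\mathcal P$. Thus the cuspidal ones form an open simplex of dimension $|S_\infty|-1$. The exponents are
\begin{equation}\label{eq:r}
r_s=\ord_s\mathcal Y+1-\begin{cases}\kappa_s,&s\in S_\infty,\\ e_s/\nu_s,&s\notin S_\infty,\end{cases}
\end{equation}
where $e_s$ is the ramification index of $\mathcal P$ and $\nu_s$ is the order of the stabilizer of $\mathcal P(s)$ in $\Gamma$.
\item Every symmetric eta product equals $\tb^{-1}$ for a regular formula with rational exponents. In particular $\eta_n^+$ is a BCOV cusp form of the family. If there is only one LCSL, it is the only regular one up to a constant.
\item If the family is modular, every regular $\tb^{-1}$ is a holomorphic form of weight two for $\Gamma$, with unitary character and without zeros in $\HH$.
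\end{enumerate}
\end{thm}
\begin{proof}
We have $\tb^{-1}dt=\mathcal Y/(2n\xi)$. So $\tb^{-1}dt$ runs through all unitary differentials as $\xi$ does, and its exponent at $s$ is $\ord_s\mathcal Y-r_s$. For symmetric $F$, the pullback of $F(t)dt$ is one of them by Lemma \ref{lem:eta}. Its exponent is $e_s/\nu_s-1$ for $s\notin S_\infty$, and its orders on $S_\infty$ add up to $\mu_n\deg\mathcal P$.

Hence the general formula is $\tb^{-1}=uF(t)$, where $|u|$ is single valued and $u=z^{j_s}\cdot(\text{unit})$ at $s$, with arbitrary real $j_s$ of sum zero. Near $s\notin S_\infty$, the function $t$ is holomorphic in $z^{1/\nu_s}$ with values in $\HH$, so $\log|F(t)|$ is bounded. Regularity at $s$ thus means $j_s=0$. This proves (1) and (2). In the situation of (3), $u$ is locally holomorphic and invertible on all of $\HH/\Gamma$. It therefore lifts to a single valued function on $\HH$ with $\Gamma$-invariant modulus.
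\end{proof}

At a conifold point with local exponents $0,\frac12,1$ we have $\ord_s\mathcal Y=-1$ and $e_s/\nu_s=\frac12$. So \eqref{eq:r} gives the value $r_s=-\frac12$ observed in \cite{HK}.

\subsection{Genus zero groups}
Let $N_c(n)$ be the number of cusps of $C_n$. Of the 65 levels of genus zero \cite[Table 1]{HK}, the 44 squarefree ones have $N_c=1$, and 13 have $N_c=2$. For the other eight, the order $\gamma$ of $\eb$ at $i\infty$ and its orders at the remaining cusps are as follows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c||c|c|c}
n&\gamma&\text{other cusps}&n&\gamma&\text{other cusps}\\\hline
16&-\frac12&\frac32,\ 1&27&3&0,\ 0\\
32&-\frac14&\frac74,\ \frac54,\ \frac54&49&\frac{43}6&-\frac56,\ -\frac56,\ -\frac56\\
36&-\frac32&\frac52,\ 1,\ 1&50&\frac{21}4&-\frac34,\ -\frac34\\
25&\frac72&-\frac12,\ -\frac12&54&\frac{11}2&-\frac12,\ -\frac12
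\end{array}
\end{equation}
These come from the formula $\frac{n}{24\,c\,(c,n/c)}\sum_d(c,d)^2a_d/d$ for the order at a cusp of $X_0(n)$ with denominator $c$ (see \cite{Ko}). One divides by the ramification index of $X_0(n)\to C_n$, which is 2 at the last two cusps for $n=36$ and 1 elsewhere in the table.

\begin{cor}[{\cite[Conj.~4.8]{HK}}]\label{cor:conj}
Take a modular family over $\PP^1$ with $x=0$ at the cusp $i\infty$. If $N_c(n)\ge2$, let $x=\infty$ be another cusp. Up to constants we have:
\begin{enumerate}
\item If $N_c(n)=1$, the unique regular formula is $\tb^{-1}=\eb$, a cusp form.
\item If $N_c(n)=2$, the regular formulas are $\tb^{-1}=x^{-b}\eb$. They are cusp forms exactly for $\gamma-\mu_n<b<\gamma$.
\item If $N_c(n)\ge3$, the forms $x^{-b}\eb$ are the regular $\tb^{-1}$ which have the orders \eqref{eq:table} at the cusps in $\C^*$. For $n=16,32,36$, place $x=\infty$ at the cusp of largest order $\kappa$. Then they are cusp forms exactly on the nonempty interval $-\kappa<b<\gamma$. For $n=25,27,49,50,54$ none of them is a cusp form, but $\eta_n^+$ is a BCOV cusp form.
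\end{enumerate}
\end{cor}
\begin{proof}
Multiplying by $x^{-b}$ lowers the order at $0$ by $b$, raises the order at $\infty$ by $b$, and changes no other exponent. Now apply Theorem \ref{thm:bcov} and \eqref{eq:table}.
\end{proof}

\begin{rem}\label{rem:32}
Suppose \eqref{eq:HK} were given no factor at an LCSL $s\in\C^*$. Then $\kappa_s\in\Z$ by \eqref{eq:r}. For $n=32$, a cusp where $x^{-b}\eb$ has order $\frac54$ always lies in $\C^*$. So this factor cannot be omitted, whichever modular family is used.
\end{rem}

\section{\textbf{Existence of modular families}}

\subsection{Blocks}
We now decide condition (c) of Proposition \ref{prop:mon}. Put $N=\M(-1)$ and $Q(v)=\frac12(v,v)$, and write $[a_1,\dots,a_r]$ for the space with $Q=\sum a_ix_i^2$. Then
\[
V:=N\otimes\Q\simeq[n]\oplus[1]^{\oplus17}\oplus[-1],
\]
and $A$ has a generator $u\in N^\vee$ with $Q(u)=1/4n$. Write $n=2^km$ with $m$ odd. In this section and in Appendix A, $p$ is an odd prime divisor of $n$, and
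\[
\varepsilon_p=\Big(\frac{n/n_p}{p}\Big),\qquad \delta([a_1,\dots,a_r])=v_2(a_1\cdots a_r)\in\Z/2 .
\]
Thus $\delta(V)=k$.

A rational quadratic space is \textit{free} if it contains a unimodular lattice over $\Q_\ell$ for every odd prime $\ell$. It is a \textit{$p$-block} if this holds for $\ell\ne p$, and over $\Q_p$ it is the sum of $[n]$ and a space containing a unimodular lattice.

A rational quadratic space is determined by its signature, by $\delta$, and by its second residue forms at the odd primes \cite[Ch.~IV, \S2]{MH}. So free spaces and $p$-blocks are determined by signature and $\delta$. We use three consequences without further comment.
\begin{itemize}
\item The free spaces are the diagonal forms with entries in $\{\pm1,\pm2\}$.
\item A free space other than $0$ and $[\pm1]$ splits off $[\pm2]$ with free complement.
\item A sum of one $p$-block for each $p$ and a free space is isometric to $V$ if its signature is $(18,1)$ and $\delta=k$.
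\end{itemize}

\begin{lem}\label{lem:block}
Let $c\in\{\pm1,\pm2\}$. The $p$-blocks with at most one negative square are as follows.
\begin{enumerate}
\item The lines are the $[cn_p]$ with $(\frac cp)=\varepsilon_p$.
\item There is a plane of determinant $cn_p$, unless $n_p$ is not a square, $\varepsilon_p=-1$ and $-cp\equiv1\pmod8$.
\item In dimension $\ge3$, both signatures and both values of $\delta$ occur.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear, and (3) follows by adding a free space to the plane with $c=2$. In (2), if $n_p$ is a square, take $[1,c]$, which represents all $p$-adic units. Otherwise a plane of this determinant is $\lambda[1,cp]$. Put $c'=-c(\frac{-1}p)$, so that $(\frac{-cp}\ell)=(\frac{c'}\ell)(\frac\ell p)$ for odd primes $\ell\neq p$.

If $c'\ne1$, Dirichlet's theorem gives a prime $\ell$ with $(\frac{\ell c}p)=\varepsilon_p$ and $(\frac{-cp}\ell)=1$. Then $\ell[1,cp]$ is hyperbolic over $\Q_\ell$ and is a $p$-block.

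If $c'=1$, then $(\frac cp)=1$. Take $\lambda=1$ if $\varepsilon_p=1$, and $\lambda=2$ if $\varepsilon_p=-1$ and $p\equiv\pm3\pmod 8$. There remains $\varepsilon_p=-1$, $-cp\equiv1\pmod8$. For a $p$-block, the Hilbert symbol $(\lambda,-cp)$ would then be trivial at all places other than $p$, hence also at $p$. So the block would be $[1,cp]$ over $\Q_p$, whose residue form gives $\varepsilon_p=1$.
\end{proof}

\begin{defn}
An orthogonal decomposition
\[
V=\bigoplus_pV_p\oplus W\oplus Z,
\]
with $V_p$ a $p$-block and $W$ free, is \textit{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Either $Z=[\pm2]$, or $Z=0$ and $\delta(V_p)=0$ for all $p$.
\item[(A2)] If $k\ge2$, then $W$ represents $n$ over $\Q_2$. For $k=2$ it may represent $5n$ instead, except when $W$ is a line and the other summands are 18 lines with $\delta=1$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:exist}
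For every $n\ge1$, a modular family of level $n$ exists if and only if $V$ has an admissible decomposition.
\end{thm}

By Lemma \ref{lem:block} this is a finite check. It involves only $k$ and, for each $p$, the class $p\bmod8$, the parity of $v_p(n)$ and the sign $\varepsilon_p$. We need two more lemmas.

\begin{lem}\label{lem:four}
If $V=\bigoplus V_p\oplus X$ with $p$-blocks $V_p$ and $X$ free of dimension $\ge4$, then $V$ has an admissible decomposition in which $W$ represents $n$ over $\Q_2$.
\end{lem}
\begin{proof}
Write $X=W\oplus[2]$. Over $\Q_2$, the space $W$ represents every number if $\dim W\ge4$, or if $W$ is indefinite and hence contains $[1,-1]$. So we are done unless $X$ is positive definite of dimension 4 and $m\equiv7\pmod8$. In that case replace the block containing the negative square by a positive plane. The new $X$ is indefinite of dimension $\ge3$, so it splits off $[-2^k]\oplus[2]$. The line $[-2^k]$ represents $n$ over $\Q_2$.
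\end{proof}

A $\Z_2$-lattice is \textit{maximal} if it is maximal among those on which $Q$ is integral. The maximal lattices in a given space are isometric \cite[91:2]{OM}.

\begin{lem}\label{lem:two}
Let $X=\bigoplus X_i$ be a quadratic space over $\Q_2$, and let $\sigma=(\sigma_i)$ act by a sign on each summand. Some maximal lattice $\Lambda$ is stable under all $\sigma$ with
\begin{equation}\label{eq:rel}
\textstyle\prod_i\sigma_i^{\delta(X_i)}=1.
\end{equation}
If $\delta(X)=1$, every $\sigma$ preserves $\Lambda$ and acts on $\Lambda^\vee/\Lambda$ as $\prod_i\sigma_i^{\delta(X_i)}$.
\end{lem}
\begin{proof}
Choose orthogonal bases of the summands, scaled so that $(e_i,e_i)$ is a unit for $i\in I$ and twice a unit for $i\in J$. Put
\[
D_I=\Big\{\sum_{i\in I}x_ie_i:\ x_i\in\Z_2,\ \sum x_i\in2\Z_2\Big\},\qquad \Lambda_0=D_I\oplus\bigoplus_{j\in J}\Z_2e_j .
\]
The group $\Lambda_0^\vee/\Lambda_0$ is generated by the $e_i$ $(i\in I)$, the $e_j/2$ $(j\in J)$ and $s_I=\frac12\sum_Ie_i$. Condition \eqref{eq:rel} says that $\sigma$ negates an even number of the $e_i$ with $i\in I$. Then $\sigma$ fixes these classes, so it preserves every maximal $\Lambda\supset\Lambda_0$ and acts trivially on $\Lambda^\vee/\Lambda$. If $\delta(X)=1$, one of $\pm\sigma$ satisfies \eqref{eq:rel}.
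\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}\label{sub:proof}
\textit{Sufficiency.} We let $G$ act by signs $\sigma_p,\sigma_W,\sigma_Z$ on the summands. At each odd prime $\ell$, the definition of blocks gives a $G$-stable lattice isometric to $N\otimes\Z_\ell$, and $\chi_p=\sigma_p$. The lattice $N$ is unique in its genus \cite[Cor.~1.13.3]{Ni}. So it suffices to choose $G$ and a $G$-stable copy of $N\otimes\Z_2$ in $V\otimes\Q_2$ such that $G$ maps onto $O(A)$.

If $k\le1$, then $N\otimes\Z_2$ is maximal, and we apply Lemma \ref{lem:two} to $V$. For $k=0$, define $G$ by \eqref{eq:rel}. By (A1) this leaves the $\sigma_p$ arbitrary. For $k=1$, take all signs. Then $\chi_2$ involves $\sigma_Z$, or $\sigma_W$ if $Z=0$, so it is independent of the $\sigma_p$.

Suppose that $k\ge1$ and that $v\in W\otimes\Q_2$ has $Q(v)=n$. By Witt cancellation, the maximal lattices of $v^\perp$ are isometric to $U^{\oplus9}\otimes\Z_2$. Apply Lemma \ref{lem:two} to $v^\perp$ with its induced decomposition, and define $G$ by \eqref{eq:rel}. Then $\Z_2v\oplus\Lambda\simeq N\otimes\Z_2$ is $G$-stable and $\chi_2=\sigma_W$. If $Z\ne0$, the relation merely determines $\sigma_Z$. If $Z=0$, it is empty. So $G$ maps onto $O(A)$. The case where $W$ represents only $5n$ is treated in Appendix \ref{app:suff}.

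\smallskip
\textit{Necessity.} Let a finite group $G\subset O(N)$ map onto $O(A)$. Passing to a Sylow subgroup, we assume that $G$ is a 2-group. Let $V_p$ be the $\chi_p$-eigenspace. The $\chi_p$ are distinct, and their idempotents preserve $N\otimes\Z[\frac12]$. Hence the part of $N\otimes\Z[\frac12]$ in $V_p$ is an orthogonal summand with discriminant form $A_p$, and
\begin{equation}\label{eq:X}
\textstyle V=\bigoplus_pV_p\oplus X,\qquad V_p\text{ a $p$-block},\quad X\text{ free}.
\end{equation}

Let $\theta(g)\in\Z/2$ be the 2-adic valuation of the spinor norm, normalized so that $\theta$ of an involution is $\delta$ of its $(-1)$-eigenspace. If $\chi_2(g)=1$, then $g$ extends by the identity to the even unimodular lattice $L(-1)\otimes\Z_2$. Isometries of such a lattice have unit spinor norm \cite[Ch.~IV, \S6]{Kn}. Since $\theta(-1)=k$, we obtain
\begin{equation}\label{eq:spin}
(-1)^{\theta(g)}=\chi_2(g)^k .
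\end{equation}

Let $k\le1$. If $X$ splits off $[\pm2]$, we take this as $Z$. Otherwise $X$ is $0$ or $[\pm1]$, and \eqref{eq:spin} becomes $\prod_p\chi_p^{\delta(V_p)}=\chi_2^k$. Independence of the characters forces all $\delta(V_p)=0$, and we take $Z=0$. The case $k\ge2$ is treated in Appendix \ref{app:nec}.\qed

\begin{cor}\label{cor:nine}
A modular family exists if $\omega(n)\le9$, and does not exist if $\omega(n)\ge20$. For each $10\le j\le19$, each of the two possibilities occurs for infinitely many squarefree $n$ with $\omega(n)=j$.
\end{cor}
\begin{proof}
Let $\omega(n)\le9$. If some $p$ has a block of dimension one, use it together with positive planes for the other primes. The free complement has dimension $\ge2$ for odd $n$, so it splits off $[2]$. For even $n$ it has dimension $\ge4$, and Lemma \ref{lem:four} applies. If there is no such $p$, then every $p$ is $1\bmod8$. Use positive planes with $\delta=0$, and $Z=0$. For even $n$, the space $W$ is then indefinite of dimension $\ge3$ and represents $n$.

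If $\omega(n)\ge20$, an admissible decomposition would have 19 odd primes, $k\ge1$ and $W=Z=0$. This contradicts (A2) for $k\ge2$, and $\delta(V)=1$ for $k=1$.

Finally, by Dirichlet's theorem we may choose $j$ primes $\equiv1\pmod8$ with any symmetric pattern of mutual Legendre symbols. Let $n$ be their product. If all symbols are $+1$, use one line $[-p]$, lines $[p]$ for the other primes, and $Z=0$. If exactly five disjoint pairs have symbol $-1$, then ten blocks have dimension $\ge2$, which is impossible in dimension 19.
\end{proof}

\section{\textbf{K3 differential operators}}

In this section $C_n$ has genus zero.

\begin{prop}\label{prop:zero}
Every lift $\rho$ of $\pi_1(B)\to\Gamma$ is realized by a modular family with the extension property of Proposition \ref{prop:mon}$(3)$. In particular, let $x=0$ be the cusp $i\infty$, and let $x=\infty$ be the elliptic point of order $>2$ if there is one. Then there is a modular family with $\rho$ unipotent at $0$, whose fibers over all points of $\C^*$ other than cusps have at worst rational double points.
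\end{prop}
\begin{proof}
Choose positive definite $p$-blocks, of dimension one if $p\equiv\pm3\pmod8$ and at most two otherwise. For odd $n$ put $W=0$. For even $n$ choose a positive free $W$ representing $n$ over $\Q_2$. For $m\equiv1,3,5,7\pmod8$ we can take $[2^k]$, $[1,2]$, $[1,1]$, $[1,1,2^{k+1}]$ respectively.

The space $V'=\bigoplus V_p\oplus W\oplus[2]$ has dimension at most 6. This is clear if $\omega(n)\le2$. It is read off from the above dimensions for the remaining levels $30,42,60,66,70,78,105,110$. Write $V=V'\oplus X_0$ with $X_0$ free. Carry out the construction of Subsect.~\ref{sub:proof} with $Z=[2]$, using the vector $v$ if $n$ is even, and with $X_0$ as a further summand carrying the sign $+1$. We get an elementary abelian group $G$ which maps onto $O(A)$. It fixes a sublattice of $\M$ of rank $\ge13$ containing a positive vector. So Proposition \ref{prop:mon}(2),(3) apply to every lift.

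The loops around the finite punctures generate $\pi_1(B)$ freely. We may thus choose $\rho$ unipotent at $0$ and a reflection at each point of order two in $\C^*$. By Lemma \ref{lem:ell} there is no other elliptic point in $\C^*$.
\end{proof}

Thus Corollary \ref{cor:conj} applies to an actual family at each of the 65 levels.

Let $T_n$ be the Thompson series of $\Gamma$, and let $x=1/(T_n+c)$. The K3 differential operator $\mathcal D_{n,c}$ of \cite[Prop.~4.9]{HK} is the third order operator in $x$ with solutions $w_0,w_0t,w_0t^2$, where $w_0=x^{-\gamma}\eb(t)$ and $\gamma$ is the order of $\eb$ at $i\infty$. Call it \textit{geometric} if it is the Picard-Fuchs operator of an algebraic relative 2-form on some smooth projective family of K3 surfaces over an open subset of the $x$-line.

\begin{thm}\label{thm:PF}
The operator $\mathcal D_{n,c}$ is geometric if and only if
\begin{enumerate}
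\item[(i)] no elliptic point of order $>2$ lies in $\C^*$, and
\item[(ii)] the orders of $\eb$ at the cusps in $\C^*$ lie in $\frac12\Z$.
\end{enumerate}
For the constants $c$ in the Addendum to \cite{HK}, this holds exactly when
\[
n\notin\{13,21,26,31,32,49,50\}.
\]
For $n=13,21,26,31$ it holds for exactly one other value of $c$. For $n=32,49,50$ it holds for no value of $c$.
\end{thm}
\begin{proof}
The unitary differential $w_0dt$ has a monodromy character $\chi$ of finite order. By \eqref{eq:psi}, the solution vector $w_0\phi(t)$ has monodromy $\chi\psi$. The exponent of $w_0dt$ at $0$ is $-1$, and Lemma \ref{lem:eta} gives its exponents in $\C^*$. So (i) and (ii) together are equivalent to $\chi^2=1$.

If $\chi^2=1$, Proposition \ref{prop:zero} gives a family with $\rho=\chi\psi$, and $w_0\phi(t)$ is a single valued section of its Hodge bundle. Since $(w_0dt)^2$ is a rational quadratic differential, the ratio of this section to an algebraic one has a rational square. So the section is algebraic, and its Picard-Fuchs operator is $\mathcal D_{n,c}$.

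Conversely, let $\mathcal D_{n,c}$ be geometric. The 2-form generates a flat subbundle $\mathcal E$ of $H^2$ with monodromy dual to $\chi\psi$. Let $\mathcal N$ be the logarithm of the unipotent part of the monodromy of $H^2$ at $0$. Then $\mathcal N^2v\ne0$ for some $v\in\mathcal E$. The operator $\mathcal N^2$ is self-adjoint, and it has rank one since $h^{2,0}=1$. Hence $(v,\mathcal N^2v)\ne0$, and the cup product is a nonzero invariant form on $\mathcal E$. The group $\psi(\ker\chi)$ is Zariski dense in $SO(3,\C)$, so this form is a multiple of the $\psi$-invariant one. Therefore $\chi^2=1$.

By Lemma \ref{lem:ell}, a point of order $>2$ exists exactly for
\[
n=1,2,3,7,10,13,19,21,26,31,34,39,49,50,
\]
and exactly one $c$ places it at $x=\infty$. The local exponents of $\mathcal D_{n,c}$ at $\infty$ have successive differences $1/\nu$ at a point of order $\nu$, and $0$ at a cusp. They are displayed by the terms of highest degree in $x$ in the Addendum to \cite{HK}. These terms show that (i) holds for $n=1,2,3,7,10,19,34,39$ and fails for $n=13,21,26,31$, where the differences are 1. They also show that $\infty$ is a cusp whenever $N_c(n)=2$, so (ii) is empty for $N_c(n)\le2$. By \eqref{eq:table}, condition (ii) holds for all $c$ if $n=16,25,27,36,54$, and for no $c$ if $n=32,49,50$.
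\end{proof}

We also obtain, with actual families, the statement which the Addendum to \cite{HK} records as a conjecture of Lian and Yau.

\begin{cor}
For every element $g$ of the Monster, $1/T_g$ is the mirror map of a projective family of K3 surfaces over an open subset of $\PP^1$.
\end{cor}
\begin{proof}
By \cite{CN,Bor}, $T_g$ is the Hauptmodul of a group which a substitution $t\mapsto ht$ conjugates to a subgroup of finite index in some $\Gamma_0(n)_+$. The latter then has genus zero. Pull back the family of Proposition \ref{prop:zero} to the line with coordinate $x=1/T_g(t)$. Its period ratio is $ht$, so the canonical coordinate of the form $x+O(x^2)$ is $e^{2\pi it}$.
\end{proof}

\appendix
\section{\textbf{Levels divisible by four}}

\subsection{Sufficiency when $W$ represents $5n$}\label{app:suff}
Let $k=2$, and let $v\in W\otimes\Q_2$ have $Q(v)=5n$. An even $\Z_2$-lattice is determined by its ambient space and its discriminant form \cite[Cor.~1.9.3]{Ni}. Let $P$ be the plane $x^2+xy+y^2$. Over $\Q_2$, the spaces $[n]\oplus U$ and $[5n]\oplus P$ are isotropic and have the same determinant. Hence $v^\perp\simeq U^{\oplus8}\oplus P$, and its maximal lattices are unimodular.

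Suppose that $G$ acts on $v$ by a sign $\sigma_W$. Suppose also that it preserves a maximal lattice $\Lambda\subset v^\perp$ and the class modulo $2\Lambda$ of some $y\in\Lambda$ with $Q(y)$ odd. Then
\begin{equation}\label{eq:N'}
N'=\{x+jv/2:\ x\in\Lambda,\ j\in\Z_2,\ j\equiv(x,y)\bmod2\}
\end{equation}
is $G$-stable, with discriminant group of order 8. This group is generated by $u'=y/2+v/10n$, and $4nQ(u')=nQ(y)+\frac15\equiv1\pmod8$. So $N'\simeq N\otimes\Z_2$. Moreover $2(\sigma u'-\sigma_Wu')\in2\Lambda\subset N'$, which gives $\chi_2=\sigma_W$.

If a summand of $v^\perp$ represents a unit, we take such a vector $y$ as a basis vector in Lemma \ref{lem:two} and conclude as in Subsect.~\ref{sub:proof}. Otherwise each nonzero summand is a line with $\delta=1$ or the scaled plane $2P$, since all other spaces over $\Q_2$ represent units. If $Z=0$, all summands have $\delta=0$. Then $v^\perp\simeq(2P)^{\oplus9}\simeq U^{\oplus8}\oplus2P$, which is false. So $Z\ne0$.

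If $V_p\otimes\Q_2\simeq2P$, its determinant shows that $p\equiv\pm3\pmod8$. Then $V_p$ is the sum of a one-dimensional $p$-block and a free line, both with $\delta=1$, and we move the free line into $W$. By (A2) we now have $\dim(W\oplus Z)\ge3$, and Lemma \ref{lem:four} disposes of dimension $\ge4$. We are left with 16 lines $V_p$ with $\delta=1$, and $W\oplus Z\simeq[1,2,\pm2]$.

If $m\equiv1,3\pmod8$, then $[1,2]$ represents $n$ and Subsect.~\ref{sub:proof} applies. Otherwise let $e_0$ span $[1]$, with $Q(e_0)=1$. Let $e_1,e_2$ span the other two free lines and let $e_3,\dots,e_{18}$ span the $V_p$, scaled so that the $a_i=(e_i,e_i)$ are units. For a partition $\{1,\dots,18\}=I_1\sqcup I_2$ with $1\in I_1$ and $2\in I_2$, put $o_j=\sum_{I_j}a_i$. Three of $a_3,\dots,a_{18}$ agree modulo 4, so we can prescribe $o_1\bmod4$. In both cases below, $G$ consists of sign changes $\sigma_i$ of the $e_i$, with $\sigma_0,\sigma_3,\dots,\sigma_{18}$ arbitrary, and $\chi_2=\sigma_0$. So $G$ maps onto $O(A)$.

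\textit{Case $m\equiv5$.} Take $v\in\Q_2e_0$ and $o_1\equiv2\pmod4$, and define $G$ by $\prod_{I_1}\sigma_i=\prod_{I_2}\sigma_i=1$. Then \eqref{eq:N'} applies to the lattice of Lemma \ref{lem:two}, with $y=\sum_{I_1}e_i$.

\textit{Case $m\equiv7$.} Take $o_1\equiv3\pmod4$, and define $G$ by $\prod_{I_1}\sigma_i=\prod_{I_2}\sigma_i=\sigma_0$. The lattice $D_{I_1}\oplus D_{I_2}\oplus2\Z_2e_0$ has discriminant group $\Z/4\oplus\Z/4\oplus\Z/8$, on which $G$ acts as the scalar $\sigma_0$. The generators $s_{I_1},s_{I_2},e_0/4$ have $Q$-values $o_1/8,\ o_2/8,\ 1/16$.

The normalized Gauss sum of a discriminant form depends only on the ambient space. Here it is $e^{2\pi i(o_1+o_2+1)/8}$, while for $N\otimes\Z_2$ it is $e^{-2\pi i/8}$. So $o_1+o_2\equiv6\pmod8$, and $s_{I_1}+s_{I_2}+e_0/2$ is an isotropic class of order 4. The corresponding overlattice is $G$-stable. Its discriminant group has order 8 and is generated by $s_{I_1}+e_0/4$, with $Q$-value $(2o_1+1)/16$. Since $2o_1+1\equiv m\pmod8$, this overlattice is isometric to $N\otimes\Z_2$.\qed

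\subsection{Necessity for $k\ge2$}\label{app:nec}
We keep the 2-group $G$ and the decomposition \eqref{eq:X}. By Lemma \ref{lem:four} we may assume $\dim X\le3$. Eigenspaces in $X$ of subgroups of $G$ are again free. Call a space \textit{good} if over $\Q_2$ it represents $n$, or if $k=2$ and it represents $5n$.

For $H\subset G$, let $V_H$ be the eigenspace of $\chi_2|_H$, and let $u_H$ be the projection of $u$ to it. Since $\chi_2(h)hu-u\in N\otimes\Z_2$, averaging gives $Q(u_H)\in\frac1{4n}+\frac1{2|H|}\Z_2$. This yields (a) and (b) below.
\begin{enumerate}
\item[(a)] If $|H|=2$, then $V_H$ is good.
\item[(b)] If $|H|=4$, then $V_H$ represents an element of $n(1+2^{k-1}\Z_2)$. In particular $V_H\neq0$, and $\delta(V_H)=k$ if $V_H$ is a line.
\item[(c)] A free plane in $V$ with $\delta=k+1$ which represents an element of $n(1+2^{k-1}\Z_2)$ is good.
\end{enumerate}
Statement (c) is clear for $k\ge4$. For $k=3$ the plane is $[1,\pm1]$, whose values are stable under multiplication by 5. For $k=2$ it is $[1,\pm2]$, which represents units in both classes modulo 4.

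Choose $g\in G$ with $\chi_2(g)=-1$ and all $\chi_p(g)=1$. Every such $g$ is an involution. Indeed, otherwise $g$ rotates a plane in $X$ with order 4, and this rotation has spinor norm 2. By (b), $g$ is $-1$ on a complementary line with $\delta=k$. So $\theta(g)=k+1$, contrary to \eqref{eq:spin}.

Let $X=X^+\oplus X^-$ be the eigenspace decomposition, with $g$ chosen so that $\dim X^-$ is minimal. Then $X^-$ is good by (a), and $\delta(X^-)=k$ by \eqref{eq:spin}. We first write $X=W\oplus Z$ so that (A1) holds and $W$ is good. If all $\delta(V_p)=0$, take $Z=0$. If $X^+$ splits off $[\pm2]$, take this as $Z$. So assume that $X^+$ is $0$ or $[\pm1]$, and that $\delta(V_p)=1$ for some $p$. Choose $h\in G$ with $\chi_2(h)=\chi_p(h)=-1$ and all other characters trivial. By \eqref{eq:spin}, $\theta(h|_X)=k+1$.

\textit{Suppose $g'=hgh^{-1}\ne g$.} A finite 2-subgroup of $GL(3,\Q)$ embeds in the product of $\Z/2$ and the dihedral group of order 8, so $g$ and $g'$ commute. By (b), their $(-1)$-eigenspaces meet. Being distinct and of equal dimension, they are planes meeting in a line $Y$, and $\delta(Y)=k$. The complement of $Y$ in $X$ is $X^+\oplus hX^+\simeq[2,2]$. Take $W=Y\oplus[2]$, which is good by (c).

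\textit{Suppose $h$ commutes with $g$.} If $h$ had order 4, it would rotate a plane on which $g=\pm1$. In fact $g=-1$ there, because $\dim X^+\le1$. Then $gh^2$ would contradict the minimality of $X^-$. So $h$ is an involution, and $Y=V_{\langle g,h\rangle}\subset X^-$ has $\delta(Y)=\theta(h|_X)=k+1$. Thus $Y\neq X^-$, and $\dim Y\ge2$ by (b). Hence $X=X^-=Y\oplus[\pm2]$, and $W=Y$ is good by (c).

It remains to rule out the exception in (A2). Suppose that $k=2$, that $W$ is a line representing $5n$, and that the other summands are 18 lines with $\delta=1$. In our construction this means $W=X^-$, $Z=X^+$ and $\omega(n)=18$. Since $\delta(X)=1$, the plane $X$ has no rotation of order 4. So $G$ commutes with $g$ and acts by signs on the 19 lines. By \eqref{eq:spin}, each element negates an even number of the 18 lines. Since $|G|\ge2^{18}$, all such sign changes lie in $G$.

Let $h$ negate exactly two of the 18 lines and fix $W$. Then $\chi_2(h)=1$, for otherwise $V_{\langle g,h\rangle}=0$, contrary to (b). Decompose $2u=y_0+\sum_{i=1}^{18}y_i$ along the lines, with $y_0\in W$. From $u-hu\in N\otimes\Z_2$ we get $Q(y_i)+Q(y_j)\in\Z_2$ for $1\le i<j\le 18$, and hence $2Q(y_i)\in\Z_2$.

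Each $Q(y_i)$ with $i\geq1$ is zero or has odd valuation. So either they all lie in $2\Z_2$, or $Q(y_i)=a_i/2$ with units $a_i$ for all $i$. In the second case, $\det V=-n$ and $\det W=5n$ give $\prod a_i\equiv3\pmod4$. As there are 18 factors, $\sum a_i\equiv0\pmod4$. In both cases $Q(y_0)\in\frac1n+2\Z_2=\frac1n(1+8\Z_2)$. So the line $W$ represents both $n$ and $5n$, which is impossible.\qed

\end{document}
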